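# Is Hörmander's condition testable from high-frequency data?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how to decide, from one discretely observed path on a fixed time interval, in how many directions a degenerate Itô process can move. This number is the rank of the Lie brackets of the coefficients, whereas existing rank tests concern the volatility alone. We estimate the Lie rank consistently for diffusions and stochastic PDEs with unknown smooth coefficients, with or without observation noise, and with no bound on the order of the brackets. This gives tests for Hörmander's condition and for the Lie-algebraic condition behind finite-dimensional realizations. We also recover the whole growth vector and find the minimax rate at which a bracket can be detected.

## 1. Introduction

Consider a continuous multivariate Itô process $X$ with unknown coefficients, recorded on a fixed interval $[0,T]$ at the times $i\Delta_n$, where $\Delta_n\to0$. Two integers measure its complexity. One is the number of Brownian motions which drive it. The other is the number of its state variables, that is, the dimension of the manifold on which it moves. They differ when the noise is degenerate. The processes $(W_t,\sin W_t)$ and $(W_t,\int_0^tW_u\,du)$ are both driven by one Brownian motion, but the first stays on a curve and the second has a density in the plane.

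For a diffusion, the second integer is governed by the Lie brackets of the coefficients, and it is maximal when Hörmander's condition [14] holds. We ask whether it can be learned from the data. In particular, can one test Hörmander's condition without knowing the vector fields?

The question arises in two settings. Inference for degenerate diffusions, as in [9, 15], starts from a known bracket structure, which fixes the form of the approximate likelihood. In term structure modeling, the forward curve solves a stochastic PDE, and a Lie rank condition determines whether it can be realized with finitely many state variables [5, 10]. Ohashi and Simas [20] estimate such a realization, assuming that it exists and is affine. They list the construction of tests for its existence as a central unsolved problem.

The first integer is well understood. It is estimated in [16] and tested in [18], under noise in [11], and through eigenvalues in [21, 22]. These procedures cannot separate the two processes above. As far as we know, no procedure is available for the higher brackets when the coefficients and the manifold are unknown and nonlinear.

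We obtain three results, each with and without observation noise.

1. The number of directions reached by the brackets of each order can be estimated consistently (Theorems 1 and 2).
2. For diffusions and stochastic PDEs, the maximal Lie rank along the path can be estimated consistently, with no bound on the order of the brackets (Theorem 3). For each prescribed dimension and smooth coefficients, this solves the testing problem of [20] in its Lie rank form. At a single given time no such result is possible (Theorem 4).
3. A bracket of weight $k$ is detectable, under smoothness $\beta$, exactly when its size is of larger order than $\Delta_n^{(\beta-k)/2}$ without noise, and $\Delta_n^{(\beta-k)/(2\beta+2)}$ with noise (Theorem 5).

The method is to evaluate all monomials of low degree on a short window of observations. The singular values of the resulting matrix behave like powers of the window length, and the multiplicities of the exponents encode the brackets. The exponents are read either by thresholding or from a ratio at two sampling scales. The ratio technique is that of Aït-Sahalia and Jacod [1, 2], which was applied to volatility ranks in [18]. Noise is reduced by local averaging, as in [17]. Matrices of monomials have been used to learn algebraic varieties [6], and their graded spectra are known for deterministic clusters of points [3, 8]. Here the points come from one random path, and the grading is the unknown.

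Section 2 contains the model and Section 3 the tests and main results. Section 4 gives examples, and all proofs are in Section 5.

## 2. The model

We work on a filtered space $(\Omega,\mathcal F,(\mathcal F_t)_{t\le T},\mathbb P)$ carrying a $q$-dimensional Brownian motion $W$, and we put $W^0_t=t$. A *word* is a finite, possibly empty, sequence $I=(j_1,\dots,j_p)$ in $\{0,\dots,q\}$. Its *weight* $|I|$ counts $2$ for each letter $0$ and $1$ for each other letter.

A real process $F$ is *smooth* if there are continuous adapted processes $L^IF$, with $L^\varnothing F=F$, such that for all words $I$
$$L^IF_t=L^IF_0+\sum_{j=0}^q\int_0^tL^{(j,I)}F_u\,dW^j_u.\tag{1}$$
Thus $F$ is an Itô process, so are its drift and volatilities, and so on. The processes $L^IF$ are unique, and $L^I=L^{j_1}\cdots L^{j_p}$. A $C^\infty$ function of finitely many smooth processes is smooth. We set
$$V_j=L^j\ \ (j\ge1),\qquad V_0=L^0-\tfrac12\sum_{j\ge1}L^jL^j,\qquad V_{[I]}=[V_{j_1},[V_{j_2},\dots,V_{j_p}]].\tag{2}$$
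By Itô's formula the $V_j$ obey the ordinary chain rule, hence so do their commutators:
$$V_{[I]}f(F^1,\dots,F^p)=\sum_a\partial_af(F)\,V_{[I]}F^a.\tag{3}$$
For nonempty $I$ we call $V_{[I]}$ a *bracket* of weight $|I|$. It is *proper* if $I\ne(0)$. Proper brackets annihilate the process $t$.

**Assumption 1.** The process $X=(X^a)$ has $d\le\infty$ components, all smooth, and $\sup_{a,t}|L^IX^a_t|<\infty$ a.s. for every word $I$.

The last condition is automatic when $d<\infty$. Let $D_k(t)$ be the span of the vectors $UX_t$, where $U$ ranges over the proper brackets of weight at most $k$. The *growth vector* and the *Lie rank* are
$$g_k(t)=\dim D_k(t),\qquad R_T=\sup_{k\ge1,\ t\le T}g_k(t).\tag{4}$$
In particular $g_1(t)$ is the rank of the spot covariance matrix. We call a time *regular of order $m$* if $g_1,\dots,g_m$ are constant near it. Each $g_k$ is bounded and lower semicontinuous, so these times form a dense open set.

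Some results require that the components of $X$ describe the whole state of the system.

**Assumption 2.** Almost surely, for every $t$, the following holds. If a real linear combination $Q$ of proper brackets satisfies $QX^a_t=0$ for all $a$, then $QL^IX^a_t=0$ for all $a$ and $I$.

There are three main examples.

*Diffusions.* Let $dX_t=b(t,X_t)dt+\sum_j\sigma_j(t,X_t)dW^j_t$, with $C^\infty$ coefficients on an open set which $X$ does not leave. Each $L^IX$ is a smooth function of $(t,X_t)$, so both assumptions hold by (3). The $V_j$ are the Stratonovich vector fields, with $\partial_t$ included in $V_0$. We have $R_T=d$ exactly when the parabolic Hörmander condition holds at some point of the path.

*Stochastic PDEs.* Let $d\xi_t=(A\xi_t+b(\xi_t))dt+\sum_j\sigma_j(\xi_t)dW^j_t$ in a separable Hilbert space, where $A$ generates a strongly continuous semigroup. Suppose that, on each space $\mathrm{Dom}(A^p)$ with its graph norm, $b$ and $\sigma_j$ are $C^\infty$ self-maps and $\xi$ is a continuous strong solution. Put $X^a=\lambda_a(\xi)$, where the linear forms $\lambda_a$ have norm at most $1$ and separate points. Normalized forward rates at a dense sequence of maturities are an instance. Then $L^IX^a=\lambda_a(\Psi_I(\xi))$, with $\Psi_I$ smooth on some $\mathrm{Dom}(A^p)$. Also $V_{[I]}X^a=\lambda_a(U_I(\xi))$, where $U_I$ is the corresponding Lie bracket of the coefficients. If $QX_t=0$, the corresponding combination of the vectors $U_I(\xi_t)$ vanishes, so Assumption 2 follows from the chain rule.

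*Partial observations.* A smooth function of a hidden diffusion, such as a vector of prices with stochastic volatility, satisfies Assumption 1. In general it does not satisfy Assumption 2.

If $X_t=\mathcal G(t,Z_t)$ for a smooth map $\mathcal G$ and an $r$-dimensional smooth process $Z$, then $R_T\le r$ by (3). Conversely, for a diffusion whose brackets have constant rank $r$ near the current state, the Frobenius theorem gives such a representation locally. Infinite-dimensional versions, under further conditions, are in [5, 10]. In this sense $R_T$ counts the state variables other than time.

We observe $Y_i=X_{i\Delta_n}+\varepsilon_i$. In the *noise-free case* $\varepsilon_i=0$. In the *noisy case* the vectors $\varepsilon_i$ are centered, mutually independent and independent of $\mathcal F_T$, and their components have variance at most a constant $K$. Their laws are unknown.

## 3. The tests

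### 3.1. The hypotheses to be tested

The Lie rank depends on the path, so the hypotheses are subsets of $\Omega$:
$$\Omega_T^{\le r}=\{R_T\le r\},\qquad \Omega_T^{>r}=\{R_T>r\}.$$
For a diffusion and $r=d-1$, the first set says that Hörmander's condition fails all along the path. For a stochastic PDE, it contains almost every path when a realization of dimension $r$ exists. We look for critical regions $C_n$ with
$$\mathbb P(C_n\cap\Omega_T^{\le r})\to0,\qquad \mathbb P(C_n^c\cap\Omega_T^{>r})\to0.\tag{5}$$
Such regions have asymptotic size $0$ and power $1$, and either set may serve as the null hypothesis.

### 3.2. The building blocks

Over a window of length $\delta$, a bracket of weight $k$ moves the process by an amount of order $\delta^{k/2}$. The curvature of the manifold produces displacements of the same orders, but these can be removed by a polynomial change of coordinates. We therefore consider all polynomials at once.

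Fix $m\ge1$. Let $\Phi_m$ be the set of monomials $\phi(t,x)=t^\alpha x^{a_1}\cdots x^{a_p}$ with $2\alpha+p\le m$ and $a_1\le\dots\le a_p$. We put
$$\hat\phi_i=\begin{cases}(i\Delta_n)^\alpha\,Y_i^{a_1}\cdots Y_i^{a_p}&\text{without noise},\\ (i\Delta_n)^\alpha\,Y_{i+1}^{a_1}\cdots Y_{i+p}^{a_p}&\text{with noise}.\end{cases}$$
Choose integers $M_n,\ell_n\ge1$ and set $\delta_n=M_n\ell_n\Delta_n$. Split $[t,t+\delta_n)$ into $M_n$ equal half-open intervals, each of which contains $\ell_n$ observation times. Our basic statistic is the matrix
$$\widehat A^n(t)_{\nu,\phi}=\frac1{\ell_n\sqrt{M_n}}\sum_{i:\ i\Delta_n\in\,\nu\text{th interval}}\hat\phi_i,\qquad 1\le\nu\le M_n,\quad\phi\in\Phi_m.\tag{6}$$
When $d=\infty$ we use only the first $\lceil\log(1/\delta_n)\rceil$ components. We write $s_1(H)\ge s_2(H)\ge\cdots$ for the singular values of a matrix $H$, completed by zeros, and $s^n_l(t)=s_l(\widehat A^n(t))$.

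Except in Section 3.5, we require
$$M_n\to\infty,\qquad\delta_n\to0,\qquad\text{and, in the noisy case,}\quad\ell_n\delta_n^{m+2}\to\infty.\tag{7}$$
One may take $M_n=\lceil\log(1/\Delta_n)\rceil$, with $\ell_n=1$ without noise and $\ell_n=\lceil\Delta_n^{-(m+3)/(m+4)}\rceil$ with noise.

To describe the limits, let $w_1\le w_2\le\cdots$ be the list in which each $k\ge1$ appears $g_k(t)-g_{k-1}(t)$ times, with $g_0=0$. We add the weight $w_0=2$ for time. Define
$$h_k(t)=\#\Big\{(\alpha_0,\alpha_1,\dots):\ \alpha_i\in\mathbb N,\ \sum_i\alpha_iw_i\le k\Big\},\qquad e_l(t)=\min\{k:h_k(t)\ge l\}.\tag{8}$$
The difference $h_k-g_k$ depends only on $g_1,\dots,g_{k-1}$. Hence $h_1,\dots,h_k$ determine $g_1,\dots,g_k$ recursively.

### 3.3. Estimating the growth vector

We estimate $h_k(t)$ by
$$\hat h^n_k(t)=\#\{l:\ s^n_l(t)>\delta_n^{k/2+1/4}\}.$$

**Theorem 1.** *Assume (7) and Assumption 1 with $d<\infty$, and fix $t\in[0,T)$. The following hold on the set where $t$ is regular of order $m$, and on all of $\Omega$ under Assumption 2.*

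*(i) For $l\le h_m(t)$, the variables $\delta_n^{-e_l(t)/2}s^n_l(t)$ and their inverses are bounded in probability. For $l>h_m(t)$, the variables $\delta_n^{-(m+1)/2}s^n_l(t)$ are bounded in probability.*

*(ii) We have $\hat h^n_k(t)=h_k(t)$ for all $k\le m$, outside a set whose probability tends to $0$.*

The threshold ignores the unknown constants in front of the powers of $\delta_n$. A comparison of two scales eliminates them. Let $\mathcal T_n$ be the set of times $i\delta_n$ with $i\ge0$ and $(i+2)\delta_n\le T$. Define $\bar s^n_l$ and $\overline{\mathcal T}_n$ in the same way, with $2\ell_n$ in place of $\ell_n$. We set
$$S^n_l=\operatorname{median}\big\{\bar s^n_l(t')/s^n_l(t):\ t'\in\overline{\mathcal T}_n,\ t\in\mathcal T_n\big\},$$
where a ratio with zero denominator counts as $1$. Let $\Omega^{\mathrm{reg}}_T$ be the set on which $g_1,\dots,g_m$ are Lebesgue-a.e. constant on $[0,T]$. On this set, $h_k$ and $e_l$ denote the a.e. values.

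**Theorem 2.** *Assume (7) and Assumption 1 with $d<\infty$. Then*
$$S^n_l\ \xrightarrow{\ \mathbb P\ }\ 2^{e_l/2}\qquad\text{on the set }\ \Omega^{\mathrm{reg}}_T\cap\{l\le h_m\}.$$

Since $h_{k+2}>h_k$, rounding $2\log_2S^n_l$ recovers $g_1,\dots,g_{m-2}$ without any threshold.

### 3.4. Testing for the number of state variables

The definition of $R_T$ involves brackets of all weights, while our statistic sees weights up to $m$ only. At a given point, the weight needed to reach a new direction may be arbitrarily large. Along a path this cannot persist.

**Proposition 1.** *Under Assumptions 1 and 2, almost surely on $\Omega^{>r}_T$ there is a time $t$ such that $g_{2i-1}(t)\ge i$ for $i=1,\dots,r+1$.*

Let $u_m(r)$ be the value of $h_m$ when the list $(w_1,w_2,\dots)$ consists of $r$ ones. Let $v_m(r)$ be its value for the list $(1,3,\dots,2r-1)$. Both are of exact order $m^{r+1}$ as $m\to\infty$. So there is a smallest integer $m=m(r)$ such that
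$$v_m(r+1)>u_m(r).\tag{9}$$
With this $m$, and tuning parameters satisfying (7) for it, we define
$$C_n(r)=\Big\{\max_{t\in\mathcal T_n}\hat h^n_m(t)>u_m(r)\Big\},\qquad\widehat R_n=\inf\{r\ge0:\ C_n(r)\text{ does not occur}\}.$$

**Theorem 3.** *Let Assumption 1 hold, with $d\le\infty$. For every $r$, the regions $C_n(r)$ satisfy the first property in (5). If Assumption 2 also holds, they satisfy both properties, and $\widehat R_n\to R_T$ in probability in $\mathbb N\cup\{\infty\}$.*

For a diffusion, $C_n(d-1)$ is thus a consistent test of Hörmander's condition along the path. Neither $q$ nor the coefficients enter its definition. The next result shows that the words "along the path" cannot be omitted.

**Theorem 4.** *Consider the noise-free case and the diffusions $dX^1_t=dW^1_t$, $dX^2_t=\gamma(X^1_t)dW^2_t$, $X_0=0$, where $\gamma$ is $C^\infty$ and bounded together with each of its derivatives. No sequence of tests has rejection probability tending to $0$ whenever Hörmander's condition fails at the origin, and to $1$ whenever it holds there.*

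**Remark 1.** We have $m(0)=1$ and $m(1)=3$, but $m(r)$ then grows quickly. This is the price of allowing the growth vector to vary arbitrarily in time. On $\Omega^{\mathrm{reg}}_T$, under Assumption 2 with $d<\infty$, Proposition 1 gives $R_T=g_{2d-1}$, so Theorem 2 with $m=2d+1$ suffices.

**Remark 2.** For a stochastic PDE, $\widehat R_n$ stabilizes when the Lie rank is finite and diverges otherwise. We do not test whether the manifold is affine. For the first entry $g_1$, the tests of [11, 18] require less smoothness than ours and come with central limit theorems.

### 3.5. The smallest detectable bracket

We now ask how large a bracket must be to be detected at a given time, which we take to be $0$. Fix integers $1\le r<d<\infty$, $q>r$ and $1\le k<\beta$, and a constant $K$.

Let $\mathcal D$ be the class of models satisfying Assumption 1, with $X_0=x_0$ nonrandom, $|x_0|\le K$, and for all $t$
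$$|L^IX_t|\le K\quad(1\le|I|\le\beta),\qquad\mathbb E|L^IX_t-L^IX_0|^4\le K^4t^2\quad(|I|=\beta-1).\tag{10}$$
Let $\mathcal P$ be the set of maps with $d-r$ components, each a linear combination of $\Phi_{\beta-1}$ with coefficients bounded by $K$.

The null class $\mathcal D_0$ consists of the models in $\mathcal D$ which stay on a manifold of dimension $r$ and smoothness $\beta$. Precisely, $F(t,X_t)=0$ for all $t$, for some smooth $\mathbb R^{d-r}$-valued function $F$ such that, for some $P\in\mathcal P$,
$$|F(t,x)-P(t,x)|\le K(\sqrt t+|x-x_0|)^\beta,\qquad\nabla_xP(0,x_0)\text{ has orthonormal rows}.\tag{11}$$
Let $\mathbf V$ be the matrix with columns $V_{[I]}X_0$, for all proper brackets of weight at most $k$. The alternative class $\mathcal D_1(\rho)$ consists of the models in $\mathcal D$ with $s_{r+1}(\mathbf V)\ge\rho$ a.s. The minimax risk is
$$\mathcal R_n(\rho)=\inf_{C_n}\Big(\sup_{\mathcal D_0}\mathbb P(C_n)+\sup_{\mathcal D_1(\rho)}\mathbb P(C_n^c)\Big).$$
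In the noisy case the suprema also run over the admissible noise laws.

**Theorem 5.** *Let $\rho_n=\Delta_n^{(\beta-k)/2}$ in the noise-free case and $\rho_n=\Delta_n^{(\beta-k)/(2\beta+2)}$ in the noisy case. If $K$ is large enough, then*
$$\lim_{c\to\infty}\limsup_n\mathcal R_n(c\rho_n)=0,\qquad\lim_{c\to0}\liminf_n\mathcal R_n(c\rho_n)=1.$$
*The second property remains true if the models are restricted to diffusions with smooth coefficients and the noise is standard Gaussian.*

The rate is attained as follows. Take $m=\beta-1$ and $M_n=M$ fixed. Take $\ell_n=1$ without noise and $\ell_n=\lceil\Delta_n^{-\beta/(\beta+1)}\rceil$ with noise. Let $\hat x$ be the mean of $Y_0,\dots,Y_{\ell_n-1}$, and identify polynomials with their columns of coefficients. For suitable constants $M$ and $\lambda$, we reject when
$$S_n':=\inf\big\{\|\widehat A^n(0)P\|:\ P\in\mathcal P,\ s_{d-r}(\nabla_xP(0,\hat x))\ge\tfrac12\big\}>\lambda\,\delta_n^{\beta/2}.\tag{12}$$

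## 4. Examples

The table compares the Lie rank with the ranks of the spot and integrated covariance matrices.

| Process | Weights | $h_0,\dots,h_3$ | Spot rank | Integrated rank | $R_T$ |
|---|---|---|---|---|---|
| $(W,\sin W)$ | $1$ | $1,2,4,6$ | 1 | 2 | 1 |
| $(W,\int W\,dt)$ | $1,3$ | $1,2,4,7$ | 1 | 1 | 2 |
| $(W^1,W^2,W^1W^2)$ | $1,1$ | $1,3,7,13$ | 2 | 3 | 2 |
| $(W^1,W^2,\int W^1dW^2)$ | $1,1,2$ | $1,3,8,16$ | 2 | 3 | 3 |

The integrated rank can lie on either side of $R_T$, and neither covariance rank separates the last two processes.

For the first two processes, take $m=3$, so that $\widehat A^n$ has 13 columns. Its seventh singular value is $O_{\mathbb P}(\delta_n^2)$ for the first process and of exact order $\delta_n^{3/2}$ for the second. The test $C_n(1)$ compares it with $\delta_n^{7/4}$. For the last two processes, $S^n_8$ converges to $2^{3/2}$ and to $2$, respectively. These statements are asymptotic, and we have not studied finite-sample performance.

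## 5. Technical results

The letter $C$ stands for various constants, independent of $n$, $t$, $M_n$ and $\ell_n$. We often drop the index $n$. We use two elementary facts.

*Locality.* Almost surely, if a smooth process $F$ vanishes on an interval of positive length, then so do all $L^IF$. Indeed, the covariation of $F$ with $W^j$ is constant on that interval, so $L^jF=0$ there for $j\ge1$, and then $L^0F=0$. We apply this to countably many processes, so one null set suffices.

*Order.* By Itô's formula, $L^I\phi(t,X_t)$ is a linear combination of the derivatives of $\phi$ at $(t,X_t)$ of order at most $|I|$, where a time derivative counts twice. The coefficients are polynomials in the $L^{I'}X^a_t$ with $|I'|\le|I|$.

Let $G(t)$ be the matrix with entries $L^I\phi(t,X_t)$, for $|I|\le m$ and $\phi\in\Phi_m$. Let $h'_k(t)$ be the rank of its rows of weight at most $k$, all $d$ components being used. The function $h'_k$ is bounded and lower semicontinuous.

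### 5.1. The algebra of the brackets

The following relation is used twice. Suppose that $g_k$ is constant near $t$, and that $Z_1,\dots,Z_p$ are proper brackets of weight at most $k$ such that the $Z_iX_t$ form a basis of $D_k(t)$. Let $U$ be a proper bracket with $UX\in D_k$ near $t$. Cramer's rule gives smooth processes $\Gamma,c_1,\dots,c_p$, which are minors, such that $\Gamma_t\ne0$ and
$$\Gamma\,UX^a=\sum_ic_i\,Z_iX^a\qquad\text{near }t,\text{ for all }a.\tag{13}$$
If $p=0$, we take $\Gamma=1$.

The first lemma is a count of ordered products, familiar from the construction of privileged coordinates [4]. We include the proof because $X$ need not be Markov.

**Lemma 1.** *Almost surely, $h'_k(t)\ge h_k(t)$ for all $t$ and $k\le m$. Equality holds at the regular times of order $m$, and at all times under Assumption 2.*

*Proof.* Fix $(\omega,t)$. Choose proper brackets $Z_i$ of weights $w_i$ such that, for each $k\le m$, the vectors $Z_iX_t$ with $i\geq 1$ and $w_i\le k$ form a basis of $D_k(t)$. Put $Z_0=V_0$.

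A product of brackets $U_1\cdots U_p$ defines the linear form $\phi\mapsto U_1\cdots U_p\,\phi(t,X_t)$ on polynomials. By (2) and the remark on order, $h'_k(t)$ is the dimension of the span of these forms, over all products of total weight at most $k$.

Consider the ordered products $Z^\alpha=Z_0^{\alpha_0}Z_1^{\alpha_1}\cdots$. By (3), the part of $Z^\alpha$ with the most derivatives is the corresponding iterated derivative along the vectors $(Z_it,Z_iX_t)$. These vectors are linearly independent, hence so are the forms $Z^\alpha$. This gives $h'_k\ge h_k$.

For the converse, we show by induction on $p$ that a product of $p$ brackets of total weight at most $k$ is a combination of the forms $Z^\alpha$ with $\sum\alpha_iw_i\le k$. We may work modulo products with fewer factors and weight at most $k$. By the Jacobi identity, the commutator of two brackets is a combination of brackets whose weight is the sum of the two weights. We may therefore permute the factors freely. It remains to show that a proper factor $U$ can be replaced by a combination of the $Z_i$ of no larger weight.

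Under Assumption 2, move $U$ to the left. Choose real numbers $c_i$, vanishing when $w_i$ exceeds the weight of $U$, such that $Q=U-\sum_{i\ge1}c_iZ_i$ annihilates $X$ at time $t$. The remaining factors turn $\phi$ into a polynomial in $t$ and the $L^IX^a$. By Assumption 2 and (3), $Q$ annihilates this polynomial at time $t$, which gives the replacement.

If instead $t$ is regular, move $U$ to the right. Apply (13) with the weight of $U$ in the role of $k$. By (3), $\Gamma\,U\phi=\sum c_iZ_i\phi$ near $t$. Apply the remaining factors to both sides, using locality and the Leibniz rule. Any term in which a factor acts on $\Gamma$ or $c_i$ has fewer factors acting on $\phi$, and smaller weight. Dividing by $\Gamma_t$ gives the replacement. $\square$

*Proof of Proposition 1.* On $\Omega^{>r}_T$, choose $N\ge2r+1$ such that the open set $\{t:g_N(t)>r\}$ is nonempty. It contains an open interval $J$ on which $g_1,\dots,g_N$ are constant. Put $D_{-1}=\{0\}$ and $g_{-1}=0$. We claim that, for odd $k$ with $-1\le k\le N-2$,
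$$g_k=g_{k+2}\ \text{ on }J\quad\Longrightarrow\quad g_k=g_N\ \text{ on }J.\tag{14}$$
Given this, the sequence $g_{-1},g_1,g_3,\dots$ increases strictly on $J$ until it exceeds $r$, which proves the proposition.

Assume $D_k=D_{k+2}$ on $J$. Up to sign, each nonzero proper bracket is obtained from one of $V_1,\dots,V_q$ by taking successive commutators with $V_0,\dots,V_q$. Also $V_jX\in D_1\subset D_k$ on $J$ for $j\ge1$. So it suffices to show that $UX\in D_k$ on $J$ implies $[V_j,U]X\in D_k$ on $J$.

Fix $t\in J$ and use (13). The operator $Q=\Gamma U-\sum c_iZ_i$ annihilates all $X^a$ near $t$. Hence $V_j(QX^a)=0$ near $t$ by locality, and $Q(V_jX^a)=0$ near $t$ by Assumption 2. Subtracting, we obtain
$$\Gamma\,[V_j,U]X=-(V_j\Gamma)\,UX+\sum_i(V_jc_i)\,Z_iX+\sum_ic_i\,[V_j,Z_i]X.$$
The right side lies in $D_{k+2}=D_k$, and $\Gamma_t\ne0$. This proves (14). $\square$

### 5.2. The behavior of $\widehat A^n(t)$

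For the window starting at $t$, set $\overline W_u=\delta^{-1/2}(W_{t+u\delta}-W_t)$ and $\overline W^0_u=u$. Define the iterated integrals
$$J_\varnothing=1,\qquad J_{(I,j)}(u)=\int_0^uJ_I\,d\overline W^j.$$
Let $B$ be the matrix defined as in (6), with columns indexed by the words $|I|\le m$ and with $J_I((i\Delta_n-t)/\delta)$ in place of $\hat\phi_i$. Let $\Lambda_\delta$ be the diagonal matrix with entries $\delta^{|I|/2}$.

Let $\Omega_b$ be the set on which $|L^IX^a_t|\le b$ for all $a$, $t$ and $|I|\le m+2$. Then $\mathbb P(\Omega_b)\to1$ as $b\to\infty$. Below, $|\Phi_m|$ is the number of monomials actually used, and $G(t)$ is restricted to them.

**Lemma 2.** *Suppose $\delta\le1$ and $t+\delta+m\Delta_n\le T$. Then*
$$\widehat A^n(t)=B\Lambda_\delta G(t)+E+E',$$
*where $E'=0$ without noise and, for all $b$ and $p\ge2$,*
$$\mathbb E\big(\|E\|^p1_{\Omega_b}\big)\le C_{b,p}\big(|\Phi_m|\,\delta^{m+1}\big)^{p/2},\qquad\mathbb E\big(\|E'\|^21_{\Omega_b}\big)\le C_b\,|\Phi_m|/\ell.$$

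*Proof.* Iterating (1) gives the Itô–Taylor formula [19]: for $u\le1$,
$$\phi(t+u\delta,X_{t+u\delta})=\sum_{|I|\le m}\delta^{|I|/2}J_I(u)\,L^I\phi(t,X_t)+\text{remainder}.$$
The remainder is a sum of iterated integrals over $[t,t+u\delta]$, indexed by the words $(j,I)$ with $|I|\le m<|(j,I)|$. Their innermost integrands are the processes $L^{(j,I)}\phi$. These are bounded by a constant on $\Omega_b$, so we may truncate them without changing the integrals on $\Omega_b$. Each such word has weight $m+1$ or $m+2$. By the Burkholder–Davis–Gundy and Minkowski inequalities, the remainder has $L^p$ norm at most $C\delta^{(m+1)/2}$ on $\Omega_b$. Averaging, and bounding the operator norm by the Frobenius norm, gives the estimate for $E$.

The matrix $E'$ collects the averages of $\hat\phi_i-\phi(i\Delta_n,X_{i\Delta_n})$. In the noisy case the factors of $\hat\phi_i$ carry independent noises, so
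$$\mathbb E(\hat\phi_i\mid\mathcal F_T)=(i\Delta_n)^\alpha X^{a_1}_{(i+1)\Delta_n}\cdots X^{a_p}_{(i+p)\Delta_n}.$$
On $\Omega_b$ this differs from $\phi(i\Delta_n,X_{i\Delta_n})$ by at most $C\sqrt{\Delta_n}\le C\ell^{-1/2}$ in $L^2$. Conditionally on $\mathcal F_T$, the $\hat\phi_i$ have bounded variances on $\Omega_b$, and they are independent when their indices differ by at least $m$. Hence an average of $\ell$ of them has conditional variance at most $C/\ell$. $\square$

The next lemma needs a linear independence that is valid for random coefficients. Much stronger statements of this type are in [12, 13]. Write $J=(J_I)_{|I|\le m}$ and $\Sigma=\int_0^1J(u)J(u)^*du$. This matrix is independent of $\mathcal F_t$, and its law depends only on $m$ and $q$.

**Lemma 3.** *The matrix $\Sigma$ is a.s. invertible. There are variables $\theta_M$, whose laws do not depend on $t$, $\delta$ or $\ell$ and which tend to $0$ in probability as $M\to\infty$, such that for every matrix $H$ and every $l$*
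$$(1-\theta_M)\,s_l(\Sigma^{1/2}H)^2\le s_l(BH)^2\le(1+\theta_M)\,s_l(\Sigma^{1/2}H)^2.$$

*Proof.* Along a suitable sequence of partitions, and outside one null set, the realized covariations of each $J_I$ with each $\overline W^j$, $j\geq1$, converge uniformly. The limit is $\int_0^\cdot J_{I'}\,du$ if $I=(I',j)$, and $0$ otherwise.

Fix an outcome outside this null set, and suppose $\sum a_IJ_I\equiv0$ for some real numbers $a_I$. By bilinearity, $\sum_{I'}a_{(I',j)}J_{I'}\equiv0$ for each $j\ge1$. By induction on $m$, these coefficients vanish. We are left with
$$a_\varnothing+\int_0^u\sum_{I'}a_{(I',0)}J_{I'}(v)\,dv\equiv0.$$
So $a_\varnothing=0$, and differentiation and the induction hypothesis show that the other coefficients vanish too. Hence $\Sigma$ is invertible.

Let $\varpi$ be the modulus of continuity of $J$ on $[0,1]$. Then $\|B^*B-\Sigma\|\le2\varpi(1/M)\sup|J|$. Let $\theta_M$ be this bound multiplied by $\|\Sigma^{-1}\|$. We have $(1-\theta_M)\Sigma\le B^*B\le(1+\theta_M)\Sigma$, and the min-max principle gives the result. $\square$

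**Lemma 4.** *Let $G_n\to G$ be finite matrices with rows indexed by the words $|I|\le m$. Suppose that, for each $k\le m$, the rows of weight at most $k$ have the same rank $h'_k$ in $G$ and in every $G_n$. Put $e'_l=\min\{k:h'_k\ge l\}$. If $S$ is invertible, $l\le h'_m$ and $\delta_n\to0$, then*
$$\delta_n^{-e'_l/2}\,s_l(S\Lambda_{\delta_n}G_n)\to\zeta_l(S,G)\in(0,\infty),$$
*where the limit does not depend on the sequences $G_n$ and $\delta_n$.*

*Proof.* The product of the $l$ largest singular values of a matrix is the norm of its $l$th exterior power. A row of $\wedge^lG$ is indexed by a set of $l$ words, and it is nonzero exactly when the corresponding rows of $G$ are independent.

An independent set contains at most $h'_k$ words of weight at most $k$. Its total weight is therefore at least $\bar e_l=e'_1+\dots+e'_l$. This value is attained by choosing rows in order of increasing weight. The same is true for $G_n$.

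Consequently $\delta_n^{-\bar e_l/2}\wedge^l(\Lambda_{\delta_n}G_n)$ converges to the nonzero matrix obtained from $\wedge^lG$ by keeping only the rows of total weight $\bar e_l$. Since $\wedge^lS$ is invertible, $\delta_n^{-\bar e_l/2}(s_1\cdots s_l)(S\Lambda_{\delta_n}G_n)$ has a finite positive limit. Divide by the same quantity for $l-1$. $\square$

Singular values are $1$-Lipschitz for the operator norm. So for $d<\infty$ and under (7), Lemmas 2 and 3 give
$$s^n_l(t)=(1+o_{\mathbb P}(1))\,s_l(\Sigma^{1/2}\Lambda_\delta G(t))+O_{\mathbb P}(\delta^{(m+1)/2}),\tag{15}$$
where the error terms are controlled in probability uniformly over the deterministic starting time $t$.

### 5.3. Proof of the theorems

*Proof of Theorem 1.* If $l>h'_m(t)$, the main term in (15) vanishes. If $l\le h'_m(t)$, apply Lemma 4 with $G_n=G(t)$. Conditionally on $\mathcal F_t$, the rescaled main term converges in law to a finite positive variable, and the error term is negligible because $e'_l\le m$. Lemma 1 gives $h'=h$ on the set considered. This proves (i), and (ii) follows at once. $\square$

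*Proof of Theorem 2.* We may restrict attention to the part of $\Omega^{\mathrm{reg}}_T$ where $(g_1,\dots,g_m)$ has a given a.e. value. By lower semicontinuity, the times at which it takes this value form an open set $O$ of full measure. These times are regular, so $h'=h$ on $O$.

Let $f$ be continuous with compact support in $(0,\infty)$, and put
$$\psi_n(G)=\mathbb E\,f\big(\delta^{-e_l/2}s_l(\Sigma^{1/2}\Lambda_\delta G)\big).$$
Consider the average of $f(\delta^{-e_l/2}s^n_l(t))$ over $t\in\mathcal T_n$. By (15), we may replace $s^n_l(t)$ by its main term, with an error tending to $0$ in probability. The windows are disjoint, so the resulting summands differ from $\psi_n(G(t))$ by bounded martingale differences. The average of these differences tends to $0$ in $L^2$.

For $t\in O$, Lemma 4 shows that $\psi_n(G(\delta\lfloor t/\delta\rfloor))$ converges to the expectation of $f(\zeta_l(\Sigma^{1/2},G(t)))$ over $\Sigma$. By dominated convergence, the empirical distribution of the variables $\delta^{-e_l/2}s^n_l(t)$, $t\in\mathcal T_n$, converges weakly in probability to a probability measure $\mu$ on $(0,\infty)$. Here $\mu$ is the time average of the laws of $\zeta_l(\Sigma^{1/2},G(t))$.

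The same argument applies to $(2\delta)^{-e_l/2}\bar s^n_l(t')$, with the same limit $\mu$. If $\zeta,\zeta'$ are independent with law $\mu$, then $\log\zeta'-\log\zeta$ is symmetric and charges every neighborhood of $0$. Its unique median is thus $0$, and $2^{-e_l/2}S^n_l\to1$. $\square$

*Proof of Theorem 3.* Let $m=m(r)$, $H=\max_th'_m(t)$ and $\widehat H_n=\max_{t\in\mathcal T_n}\hat h^n_m(t)$.

*Step 1: $\mathbb P(\widehat H_n>H)\to0$.* The matrix $B\Lambda_\delta G(t)$ has rank at most $H$. So $\widehat H_n>H$ forces $\|E+E'\|>\delta^{m/2+1/4}$ on one of at most $T/\delta$ windows. By Lemma 2 with $p=8$, the probability that this happens on $\Omega_b$ is at most
$$C\,|\Phi_m|^4\,\delta+C\,\frac{|\Phi_m|\,\delta^{1/2}}{\ell\,\delta^{m+2}},$$
the second term being absent without noise. Since $|\Phi_m|=O(\log^m(1/\delta))$, this tends to $0$. Now let $b\to\infty$.

*Step 2: $\mathbb P(\widehat H_n<H)\to0$.* Fix a rational $t<T$, an integer $l$ and a finite set of components. Let $G'$ be the corresponding submatrix of $G$, and consider the event that $G'(t)$ has rank at least $l$. Take $t_n\in\mathcal T_n$ with $t_n\to t$. Deleting columns does not increase singular values, so by (15)
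$$s^n_l(t_n)\ge(1+o_{\mathbb P}(1))\,\|\Sigma^{-1}\|^{-1/2}\,\delta^{m/2}\,s_l(G'(t_n))-O_{\mathbb P}(\delta^{(m+1)/2}).$$
On our event $s_l(G'(t_n))\to s_l(G'(t))>0$. Hence $\widehat H_n\ge l$ there, outside a set of vanishing probability. By lower semicontinuity, $\{H\ge l\}$ is a countable union of such events. Since $H$ is bounded, the claim follows.

*Step 3.* The maximum $H$ is attained on an open set, hence at a regular time. By Lemma 1, $H\le u_m(r)$ on $\Omega^{\le r}_T$. With Step 1, this gives the first property in (5).

Under Assumption 2, Proposition 1 provides on $\Omega^{>r}_T$ a time at which $w_i\le2i-1$ for $i\le r+1$. Lemma 1 and (9) then give $H\ge v_m(r+1)>u_m(r)$. With Step 2, this gives the second property.

On $\{R_T=r\}$, the tests of index less than $r$ reject and the test of index $r$ accepts, outside a set of vanishing probability. On $\{R_T=\infty\}$, any finite number of the tests reject, in the same sense. Hence $\widehat R_n\to R_T$. $\square$

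*Proof of Theorem 4.* We use a Baire category argument, in the spirit of [7]. Apart from $\partial_1$, the proper brackets are spanned by the fields $\gamma^{(j)}(x^1)\partial_2$, $j\geq0$. So Hörmander's condition fails at the origin exactly when all derivatives of $\gamma$, including $\gamma$ itself, vanish at $0$. Such functions form a Fréchet space $\mathcal E$.

Suppose that $C_n$ is consistent. Then $\mathcal E$ is the union of the sets
$$\mathcal E_N=\{\gamma\in\mathcal E:\ \mathbb P_\gamma(C_n)\le1/2\text{ for all }n\ge N\}.$$
By Baire's theorem, some $\mathcal E_N$ is dense in a set of the form $\{\gamma\in\mathcal E:\|\gamma-\gamma_0\|_{C^p}<\eta\}$, with $\gamma_0\in\mathcal E$.

Let $f(y)=y^{p+1}e^{-y^2}$, and let $\chi$ be smooth, compactly supported and equal to $1$ near $0$. Then $f\chi(j\,\cdot)\to0$ in $C^p$ as $j\to\infty$. For small $c>0$, the functions $\gamma_0+cf(1-\chi(j\,\cdot))$ therefore lie in the above set for large $j$. They converge uniformly to $\gamma=\gamma_0+cf$, so $\gamma$ is a uniform limit of functions $\gamma_j\in\mathcal E_N$.

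For distinct values of $c$, the zero sets of $\gamma_0+cf$ meet only at $0$. We may thus choose $c$ so that $\gamma\neq0$ almost everywhere. Given $W^1$, the increments of $X^2$ are independent centered Gaussian variables. Their variances under $\gamma_j$ converge to their variances under $\gamma$, which are a.s. positive. So the laws of the data converge in total variation for each $n$, and $\mathbb P_\gamma(C_n)\le1/2$ for all $n\ge N$. Since $\gamma^{(p+1)}(0)\ne0$, this contradicts consistency. $\square$

*Proof of Theorem 5: upper bound.* We use the test (12), with $m=\beta-1$. In the noisy case our choice of $\ell$ gives $\ell^{-1/2}\le\delta^{\beta/2}$. We first show that, uniformly over $\mathcal D$,
$$\mathbb E\,\|\widehat A^n(0)-B\Lambda_\delta G(0)\|^2\le C\delta^\beta.\tag{16}$$
By (10), the processes $L^IX$ with $|I|\le\beta$ have bounded moments of all orders. Those with $|I|\le\beta-1$ have increments from time $0$ of order $\sqrt t$ in $L^4$. Hence, for $\phi\in\Phi_m$, the processes $L^I\phi$ are bounded in $L^2$ when $|I|=\beta$, and they have increments of order $\sqrt t$ in $L^2$ when $|I|=\beta-1$.

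Expand $\phi$ as in Lemma 2, but only up to weight $\beta-2$. The remainder contains all words of weight $\beta-1$ and some words of weight $\beta$. The latter contribute $O(\delta^{\beta/2})$ in $L^2$. In the former, freezing the integrand at time $0$ also costs $O(\delta^{\beta/2})$. The noise is handled as in Lemma 2, using the moment bounds on $X$. This proves (16).

Fix $a>0$. By Lemma 3 we can choose $M$ and $\kappa>0$ such that, with probability at least $1-a$, we have $|Bv|\ge\kappa|v|$ for all vectors $v$. Note also that $\hat x\to x_0$ in probability, uniformly over $\mathcal D$.

Under $\mathcal D_0$, the polynomial $P$ of (11) is admissible in (12) with probability tending to $1$. It satisfies $|P(t,X_t)|\le K(\sqrt t+|X_t-x_0|)^\beta$. Together with the bound on the noise, this gives $\mathbb E\|\widehat A^n(0)P\|^2\le C\delta^\beta$. So the size is eventually at most $a$ if $\lambda$ is large.

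Under $\mathcal D_1(\rho)$, suppose that $\hat x$ is close enough to $x_0$. Then every admissible $P$ satisfies $s_{d-r}(\nabla_xP(0,x_0))\ge1/4$. The row space of this gradient has dimension $d-r$, so it meets the span of the first $r+1$ left singular vectors of $\mathbf V$ in a unit vector $y$.

We can thus find a combination $f$ of the components of $P$, with coefficient vector of norm at most $4$, such that $\nabla_xf(0,x_0)=y$. By (3), the numbers $V_{[I]}f(0,x_0)$, over the proper brackets of weight at most $k$, form the vector $y^*\mathbf V$. Its norm is at least $\rho$. Each of these brackets is a fixed combination of the operators $L^{I'}$ with $|I'|\le k$. Hence $|\Lambda_\delta G(0)f|\ge\rho\,\delta^{k/2}/C$.

Outside a set of probability $a+o(1)$, we therefore have
$$4S'_n\ge\kappa\rho\,\delta^{k/2}/C-C\,\|\widehat A^n(0)-B\Lambda_\delta G(0)\|.$$
Since $M$ is fixed, $\rho_n\delta^{k/2}$ is of exact order $\delta^{\beta/2}$. By (16), the probability of acceptance under $\mathcal D_1(c\rho_n)$ is at most $2a+o(1)$ for $c$ large. As $a$ is arbitrary, the first claim follows.

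*Proof of Theorem 5: lower bound.* Now put $\delta=\Delta_n$ without noise and $\delta=\Delta_n^{1/(\beta+1)}$ with noise, so that $\rho_n=\delta^{(\beta-k)/2}$.

Choose a smooth function $\psi$ with values in $[0,1]$, equal to $0$ near $0$ and to $1$ on $[1,\infty)$. Choose a smooth function $\gamma(u,y)$ with compact support in $[0,1)\times\mathbb R$, equal to $y^{k-1}$ near the origin. Consider the diffusion with $X^j=W^j$ for $j\le r$, with $X^j=0$ for $j>r+1$, and with
$$X^{r+1}_t=\theta\,\delta^{\beta/2}\psi(t/\delta)+cN_t,\qquad N_t=\delta^{(\beta-1)/2}\int_0^t\gamma(u/\delta,W^1_u/\sqrt\delta)\,dW^{r+1}_u.$$

Let $|\theta|\le1$ and $0\le c\le1$. For $1\le|I|\le\beta$ we have
$$L^IX^{r+1}_t=\delta^{(\beta-|I|)/2}f_I(t/\delta,W^1_t/\sqrt\delta),$$
where the functions $f_I$ are bounded and Lipschitz, uniformly in $\theta$ and $c$. This gives (10) for $K$ large, because $\min(1,t/\delta)\le\sqrt{t/\delta}$.

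When $c=0$ the model belongs to $\mathcal D_0$. Indeed, take $P=(x^{r+1},\dots,x^d)$, and obtain $F$ by subtracting $\theta\delta^{\beta/2}\psi(t/\delta)$ from its first component. This term is bounded by $Ct^{\beta/2}$.

When $c>0$, the bracket indexed by $(1,\dots,1,r+1)$, of weight $k$, equals $c(k-1)!\,\rho_n\,\partial_{r+1}$ at the origin. Also $V_j=\partial_j$ for $j\le r$. So the model belongs to $\mathcal D_1(c\rho_n)$.

Give $\theta$ the prior $\mathcal N(0,\eta^2)$, independently of $W$, and take the noise, if any, standard Gaussian. Write $\mathbb Q_c$ for the resulting law of the data. Put
$$z_i=N_{i\Delta_n}-N_\delta\,\psi(i\Delta_n/\delta).$$
Then $z_i=0$ unless $0<i\Delta_n<\delta$, and both $\mathbb EN_\delta^2$ and $\mathbb Ez_i^2$ are at most $C\delta^\beta$. Moreover
$$Y^{r+1}_i=\big(\theta+c\,\delta^{-\beta/2}N_\delta\big)\,\delta^{\beta/2}\psi(i\Delta_n/\delta)+\big(\varepsilon^{r+1}_i+cz_i\big).$$
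Given $W$, passing from $0$ to $c$ thus amounts to shifting the independent Gaussian variables $\theta$ and $\varepsilon_i^{r+1}$. Without noise all $z_i$ vanish, and only $\theta$ is shifted.

The total variation distance between two Gaussian laws with the same covariance is at most their Mahalanobis distance. Averaging over $W$, we get
$$\|\mathbb Q_c-\mathbb Q_0\|_{\mathrm{TV}}\le Cc\,\big(\eta^{-2}+\delta^{\beta+1}/\Delta_n\big)^{1/2}\le Cc\,(\eta^{-1}+1).$$
The prior gives mass at most $\eta^2$ to $\{|\theta|>1\}$, so
$$\mathcal R_n(c\rho_n)\ge1-Cc\,(\eta^{-1}+1)-2\eta^2.$$
Let $c\to0$ and then $\eta\to0$. $\square$
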